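\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Reals}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\tp}{top}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Dynamic Steiner Spanner of Optimal Size and Weight\\ in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We maintain a Steiner $(1+\eps)$-spanner for $n$ points in hyperbolic space of fixed dimension $d\ge2$ under insertions and deletions. At all times it has $O(\eps^{(1-d)/2}n)$ edges and weighs $O(\eps^{-d/2})$ times as much as a minimum spanning tree. Both bounds are optimal, even for static point sets. The algorithm is deterministic, and in the worst case an update takes $O(\eps^{(1-d)/2}\log n+\eps^{1-d}\log\frac1\eps)$ time and changes $O(\eps^{1-d}\log\frac1\eps)$ edges. For $d=2$ we show that this number of changes is optimal up to the logarithmic factor.

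The same bounds hold in Euclidean space. There we also obtain a classical $(1+\eps)$-spanner of bounded degree and lightness with worst-case update time $O_\eps(\log n)$.
\end{abstract}

\section{Introduction}
Hyperbolic space is a popular host for hierarchical data, and algorithms for such data need a compact description of its distances. A \emph{Steiner $(1+\eps)$-spanner} for a point set $P$ is one such description. It is a graph with geodesic edges whose vertices include $P$, in which any two points of $P$ are joined by a path at most $1+\eps$ times as long as their distance. Its quality is measured by its number of edges and by its \emph{lightness}: its total length, or \emph{weight}, divided by the weight $\mst(P)$ of a minimum spanning tree.

Kisfaludi-Bak and van Wordragen~\cite{KW23} showed that in $d$-dimensional hyperbolic space $\Hyp^d$ a Steiner spanner with $O(\eps^{-d}\log\frac1\eps\cdot n)$ edges can be maintained in $O(\eps^{-d}\log\frac1\eps\cdot\log n)$ time per update. They later replaced $\eps^{-d}$ by $\eps^{(1-d)/2}$ in both bounds~\cite{KW25}. Neither spanner comes with a weight bound, and~\cite{KW23} asks whether bounded lightness is possible. The only answer we know of is a static construction in $\Hyp^2$ of lightness $\widetilde O(\eps^{-2})$~\cite{KW26}. On the other side, Bhore and T\'oth~\cite{BT22} found, for every $n=\Omega(\eps^{(1-d)/2})$, a set of $n$ points in $\Reals^d$ that requires $\Omega(\eps^{(1-d)/2}n)$ edges and lightness $\Omega(\eps^{-d/2})$. Tiny copies of these sets give the same bounds in $\Hyp^d$.

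\begin{quote}\itshape
Q1. Can a dynamic Steiner spanner in $\Hyp^d$ meet both of these static lower bounds?
\end{quote}

Keeping a spanner light is difficult already in the Euclidean plane. Whether a long edge is needed depends on small detours at all smaller scales, so one update can affect many scales. Eppstein and Khodabandeh~\cite{EK24} maintain a light Euclidean spanner with amortised $O_\eps(1)$ edge changes per insertion and $O_\eps(\log\Phi)$ per deletion, where $\Phi$ is the ratio of the largest to the smallest distance. Bhore, Conroy and Filtser~\cite{BCF26} achieve update time $(\eps^{-1}\log\Phi)^{O(d)}$ and lightness $\eps^{-O(d)}$ in doubling dimension $d$. Without a weight bound, $O_\eps(\log n)$ worst-case time suffices~\cite{GR08,CHJ20}.

\begin{quote}\itshape
Q2. Can a light spanner be maintained with $O_\eps(1)$ edge changes and $O_\eps(\log n)$ time for every single update?
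\end{quote}

\subparagraph*{Our contribution.} One construction settles both questions. Throughout, $d\ge2$ is fixed and hidden constants depend only on $d$.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1/2]$, and let $P$ be an initially empty subset of $\Hyp^d$ or $\Reals^d$ that undergoes insertions and deletions, with current size $n$. We can deterministically maintain a Steiner $(1+\eps)$-spanner for $P$ such that
\begin{enumerate}[(i)]
\item it has $O(\eps^{(1-d)/2}n)$ edges, and each point of $P$ has degree $O(\eps^{(1-d)/2})$;
\item its weight is $O(\eps^{-d/2})\cdot\mst(P)$;
\item every update changes $O(\eps^{1-d}\log\frac1\eps)$ edges and takes $O(\eps^{(1-d)/2}\log n+\eps^{1-d}\log\frac1\eps)$ time.
\end{enumerate}
\end{theorem}

This improves the size, degree and update time of the spanner of~\cite{KW23}, and adds the optimal weight bound. Our spanner is not bipartite between input and Steiner points; in $\Hyp^2$ no spanner of this size can be~\cite{KW25}. Compared with~\cite{KW25}, the size and the coefficient of $\log n$ are smaller, but the update time has an extra additive term. In the plane such a term is forced by any bound on the lightness.

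\begin{theorem}\label{thm:lower}
For every $L\ge1$ and sufficiently small $\eps>0$ there is a finite set $P$ in $\Hyp^d$ (and one in $\Reals^d$) with the following property. For every geometric graph $G$ of weight at most $L\cdot\mst(P)$ there is a point $q$ such that every Steiner $(1+\eps)$-spanner for $P\cup\{q\}$ has $\Omega(1/\eps)$ edges that are not in $G$.
\end{theorem}

For $d\ge3$ we do not determine the best dependence on $\eps$ in (iii). Our method also answers Q2 for Euclidean spanners without Steiner points.

\begin{corollary}\label{cor:classical}
In $\Reals^d$ we can maintain a $(1+\eps)$-spanner with vertex set $P$ whose degree and lightness are $\eps^{-O(d)}$. Every update changes $\eps^{-O(d)}$ edges and takes $\eps^{-O(d)}\log n$ time.
\end{corollary}

The main idea is to give each quadtree cell a \emph{charge} that measures how far the nearby points are from filling a straight line. An update changes only $O(1)$ charges, and the travelling salesman theorem of Jones and Okikiolu~\cite{Jon90,Oki92} bounds their sum by the weight of a spanning tree. We build edges only at \emph{stopping cells}, where enough charge has accumulated from below. Elsewhere, a path can follow the input points. Stopping rules of this kind are classical in the theory of rectifiability~\cite{Jon90,DS93}. We show that the stopping cells can be maintained with $O(1)$ changes in the worst case.

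\subparagraph*{Further related work.}
Steiner spanners in negatively curved spaces go back to Krauthgamer and Lee~\cite{KL06}. Le and Solomon~\cite{LS19} showed that Steiner points give sparser Euclidean spanners. For static Euclidean point sets, lightness $O(1/\eps)$ is known in the plane~\cite{BT22} and $\widetilde O(\eps^{-(d+1)/2})$ for $d\ge3$~\cite{LS23}. Static spanners with $O(n/\sqrt\eps)$ edges are known in $\Reals^2$~\cite{BKM26} and for subsets of $\Hyp^2$ of small diameter~\cite{KW26}.

We borrow several tools. Shifted quadtrees and neighbours in their depth-first orders are used as in~\cite{Chan98,CHJ20,KW23}. Treating directions separately at resolution $\sqrt\eps$ is standard~\cite{BT22,BKM26}, and our exit trees are a variant of Solomon's shallow-light trees~\cite{Sol15}. Running a Euclidean construction in the Klein model and placing Steiner points on circles both appear in~\cite{KW26} for $d=2$. Our partition of a tree into pieces is in the spirit of Frederickson~\cite{Fre85}.

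\subparagraph*{Organisation of the paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:stop} maintains the stopping cells. Section~\ref{sec:euclid} proves the Euclidean upper bounds. Section~\ref{sec:hyp} proves Theorem~\ref{thm:lower} and the hyperbolic case of Theorem~\ref{thm:main}. The analysis of the charges is postponed to Section~\ref{sec:charges}, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}
We write $|pq|$ for distance in the ambient space, $\dist_G$ for distance in a graph $G$, and $\#X$ for cardinality. A cube $Q$ has side length $|Q|$, and $\lambda Q$ is the concentric cube of side $\lambda|Q|$. Different vertices of a graph may have the same location.

\subparagraph*{Shifted quadtrees.}
Fix an odd integer $D\ge d+2$ and a power of two $B\ge4$ with $B\equiv1\pmod D$, large enough in terms of $d$ for Claim~\ref{cl:weight}. For $j=1,\dots,d+1$, the \emph{cells} of level $k\in\mathbb Z$ of the quadtree $\cQ_j$ are the cubes
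\[B^k\bigl(a+\tfrac jD(1,\dots,1)+[0,1)^d\bigr),\qquad a\in\mathbb Z^d.\]
They are nested because $B\equiv1\pmod D$, and any two points lie in a common cell. In each coordinate, the level-$k$ boundaries of different quadtrees are at least $B^k/D$ apart. This gives Chan's shifting property~\cite{Chan98}:
\begin{equation}\label{eq:shift}
\text{if }\|p-q\|_\infty<B^k/D,\text{ then $p$ and $q$ share a level-$k$ cell of some }\cQ_j,
\end{equation}
since each coordinate rules out at most one $j$. We use the same definition in $\Reals^{d-1}$.

As in~\cite{KW23,KW25}, running times refer to a real RAM with floor, logarithm and bitwise operations, so that smallest common cells and depth-first comparisons take constant time. We also use square roots and exponentials. This is a strong model~\cite{BCHR26}, but our bounds on edge changes do not depend on it. A set of $k$ cells together with their lowest common ancestors forms a \emph{compressed quadtree}. Adding or removing a cell changes $O(1)$ of its nodes and takes $O(\log k)$ worst-case time, using a balanced search tree on the depth-first order~\cite[Chapter~2]{HP11}.

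We let $\theta=B^{-J}$, where $J$ is an integer such that $\theta$ is a sufficiently small constant times $\sqrt\eps$, up to a factor $B$. It then suffices to achieve stretch $1+O(\theta^2)$. We put
\[N=\theta^{1-d}=\Theta(\eps^{(1-d)/2}),\qquad\text{and note that }J=\Theta(\log\tfrac1\eps).\]

\subparagraph*{Flatness.}
For $X\subset\Reals^d$, let $\wid(X)$ be the least $r$ such that $X$ lies within distance $r$ of a line.

\begin{theorem}[Jones~\cite{Jon90}, Okikiolu~\cite{Oki92}]
For every connected set $\Gamma\subset\Reals^d$, the sum of $\wid(\Gamma\cap3Q)^2/|Q|$ over all dyadic cubes $Q$ is $O(\len\Gamma)$.
\end{theorem}

For a constant $\lambda\ge1$ and $Q\in\cQ_j$, the cube $\lambda Q$ lies in $3Q'$ for a dyadic cube $Q'$ of comparable size, and each $Q'$ is used $O(1)$ times. Hence
\begin{equation}\label{eq:jones}
\sum_{Q\in\cQ_j}\wid(\Gamma\cap\lambda Q)^2/|Q|=O(\len\Gamma).
\end{equation}

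\subparagraph*{Hyperbolic space.}
In the half-space model, $y=(x,z)$ and $y'=(x',z')$ satisfy $\cosh|yy'|=(\|x-x'\|^2+z^2+z'^2)/(2zz')$. Thus
\begin{equation}\label{eq:dist}
|yy'|=\ln\frac{\Delta(y,y')^2}{zz'}\pm O(1),\qquad\text{where }\Delta(y,y')=\max\{\|x-x'\|_\infty,z,z'\}.
\end{equation}
We use three standard facts~\cite{BH99}. Orthogonal projection to a line does not increase distances. If the endpoints of two segments are pairwise within distance $r$, then so are all proportionally placed points (\emph{convexity}). If $|yv|+|vy'|\le|yy'|+O(1)$, then $v$ is within distance $O(1)$ of the segment $yy'$ (\emph{thin triangles}). We also use the Klein model, where geodesics are straight and the ball of radius $r$ around the origin has Euclidean radius $\tanh r$.

\section{A dynamic stopping rule for quadtrees}\label{sec:stop}
Suppose each cell $Q$ of a quadtree has a \emph{charge} $w(Q)\ge0$, where $k$ charges are non-zero and their sum is $W$. Given a set $R$ of \emph{stopping cells}, let every charge flow upwards until it meets a cell of $R$. The amount that reaches $Q$ is
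\[\load(Q)=w(Q)+\sum_{\text{children }Q'\notin R\text{ of }Q}\load(Q').\]

\begin{theorem}\label{thm:stop}
Starting from $w=0$, under changes of one charge at a time, we can maintain $R$ so that
\begin{enumerate}[(i)]
\item $\load(Q)\le|Q|$ for every cell $Q\notin R$;
\item $\sum_{Q\in R}|Q|\le10W$ and $\#R\le3k+1$.
\end{enumerate}
Each change adds or removes $O(1)$ cells of $R$ and takes $O(\log(k+2))$ worst-case time.
\end{theorem}
\begin{proof}
\emph{Repairs.} Suppose (i) holds, and we either raise one charge or remove from $R$ a cell whose load is at most its side length. Loads grow by a common amount along a chain of nested cells, which ends at the next cell $Q''\in R$ if there is one. If (i) now fails, we add the smallest violating cell $Q'$ to $R$. The cells of the chain above $Q'$ lose the new load of $Q'$. In total their load has therefore dropped by the \emph{old} load of $Q'$, which lies in $[0,|Q'|]$. So this single \emph{repair} restores (i).

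\emph{The algorithm.} For $Q\in R$ let $f(Q)=\min\{1,\load(Q)/|Q|\}$. Call $Q$ \emph{bad} if $f(Q)<1/4$, and \emph{good} otherwise. A \emph{clean-up} removes a largest bad cell from $R$ and then repairs if necessary. After a charge changes, we repair if necessary and do six clean-ups, or fewer if no bad cell remains.

\emph{An invariant.} Let $\phi(Q)=1$ for bad cells and $\phi(Q)=-2f(Q)$ for good cells. We claim that after every update
\[\Psi(s):=\sum_{Q\in R,\ |Q|\ge s}\phi(Q)\le1\qquad\text{for all }s>0.\]
The change of a charge and its repair alter the load of at most one old cell of $R$, and a cell added by a repair has $\phi=-2$. So $\Psi(s)\le4$ before the clean-ups. Now consider a clean-up that removes $Q$.
\begin{itemize}
\item Suppose $|Q|\ge s$. Without a repair, no value of $\phi$ grows, so $\Psi(s)$ drops by at least $1$. With a repair we also gain a cell $Q'\supsetneq Q$ with $\phi(Q')=-2$, while $f(Q'')$ drops by at most $|Q'|/|Q''|\le1/2$. This raises $\phi(Q'')$ by at most $1+2\cdot\frac34$. In total $\Psi(s)$ drops by at least $1/2$.
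\item Suppose $|Q|<s$. Then there was no bad cell of side at least $s$, and afterwards there is at most one. So $\Psi(s)\le1$.
\end{itemize}
Thus six clean-ups restore the invariant. It also holds whenever no bad cell remains.

\emph{Proof of (ii).} Good cells have side at most $4W$. For $s>4W$, therefore, $\Psi(s)$ counts the cells of $R$ of side at least $s$. There are at most four of them before the clean-ups, which remove them first and create no others. Consequently
\[\sum_{Q\in R}\phi(Q)|Q|=\int_0^{4W}\Psi(s)\,ds\le4W.\]
Each charge reaches at most one cell of $R$, so $\sum_{Q\in R}f(Q)|Q|\le W$. The side lengths of the good cells thus sum to at most $4W$, and those of the bad cells to at most $6W$. Likewise there are at most $k$ good cells, and by the invariant at most $2k+1$ bad cells.

\emph{Implementation.} We keep the compressed quadtree of $R$ and the charged cells. The smallest violating cell is always one of its nodes, since any other cell with positive load has the same load as a smaller node outside $R$. We cut the edge from each cell of $R$ to its parent, and store the resulting forest as dynamic trees~\cite{ST83} with node values $|Q|-\load(Q)$. Links, cuts, finding the root, adding a number along a path to the root, and finding the first negative value on that path take $O(\log k)$ worst-case time. A new node gets its load from its $O(1)$ children. The bad cells are kept in a search tree ordered by size.
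\end{proof}

\section{Light Steiner spanners in Euclidean space}\label{sec:euclid}
Fix a set $U$ of $O(N)$ unit vectors such that every direction makes an angle of at most $\arctan\theta$ with one of them. For each $u\in U$ we build a graph $G_u$, and the spanner is their union $G$.

For a fixed $u$ we use \emph{stretched coordinates}: $t(p)=\langle p,u\rangle$, and $x(p)\in\Reals^{d-1}$ is the component of $p$ orthogonal to $u$, divided by $\theta$. We think of $u$ as pointing up. Let $\|pq\|$ be the Euclidean distance in these coordinates, so that $|pq|\le\|pq\|\le|pq|/\theta$. Cells, widths and $\|\cdot\|$ refer to stretched coordinates, while edge lengths are always the original ones. Let $\Gamma$ be a minimum spanning tree of $P$ for $\|\cdot\|$, viewed as a union of segments. Its stretched length $M$ is at most $\mst(P)/\theta$.

A pair $(a,b)$ with $h=t(b)-t(a)>0$ has \emph{height} $h$, \emph{slope} $\sigma=\|x(b)-x(a)\|/h$ and \emph{energy} $\sigma^2h$. Energy controls length, because
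\begin{equation}\label{eq:energy}
|ab|=h\sqrt{1+\theta^2\sigma^2}\le h+\tfrac12\theta^2\cdot\sigma^2h.
\end{equation}
Every pair of distinct points has positive height and slope at most $1$ for some $u\in U$.

\subsection{Sites and charges}
Sort $P$ in the depth-first order of $\cQ_j$. If two points are consecutive and $Q$ is their smallest common cell, we call both \emph{sites of $Q$}. A cell has $O(1)$ sites, and it has any only if it is \emph{branching}, meaning that at least two of its children meet $P$. Each point is a site of $O(1)$ cells, and an update changes $O(1)$ sites.

\begin{lemma}\label{lem:sites}
\begin{enumerate}[(i)]
\item If $A\subset Q$ are cells of $\cQ_j$ and both $A$ and $Q\setminus A$ meet $P$, then $A$ contains a site of a cell $Q'$ with $A\subsetneq Q'\subseteq Q$.
\item If $p,q\in P$ and $0<s<\|pq\|$, then some cell $Q'$ of one of the quadtrees with $s/\sqrt d<|Q'|=O(\|pq\|)$ has a site $a$ with $\|pa\|\le s$.
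\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the first or last point of $P\cap A$ has a neighbour in the order that lies in $Q\setminus A$. For (ii), take by~\eqref{eq:shift} a cell $Q\ni p,q$ of side $O(\|pq\|)$. Apply (i) to the largest cell $A\ni p$ of the same quadtree with $\sqrt d\,|A|\le s$.
\end{proof}

Let $\lambda$ be a large constant and $\eta<1$ a small one. For $Q\in\cQ_1$, let $S(Q)$ be the set of points in $\lambda Q$ that are sites of a cell, in any of the quadtrees, with side in $[|Q|/\lambda,\lambda|Q|]$. We say that $Q$ has a \emph{gap} if there is a pair $(a,b)$ in $S(Q)$ with $a\in3Q$, height $h\in[|Q|/(2B),2|Q|]$ and slope at most $5$, such that no $m\in S(Q)$ satisfies
\[\|am\|\le30h\qquad\text{and}\qquad0.4h\le t(m)-t(a)\le0.6h.\]
We define the charges by
\[w(Q)=\begin{cases}|Q|/\eta&\text{if $Q$ has a gap,}\\ \wid(S(Q))^2/(\eta|Q|)&\text{otherwise,}\end{cases}\]
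and let $R\subset\cQ_1$ be the set maintained by Theorem~\ref{thm:stop}. Each $S(Q)$ has $O(1)$ elements and each site belongs to $O(1)$ such sets. So $O(n)$ charges are non-zero, and an update changes $O(1)$ of them.

A pair $(a,b)$ of height $h$ is \emph{stopped} if its slope is at most $4$ and some cell of $R$ with side in $[h,Bh)$ is within stretched distance $100h$ of $a$. The next theorem, proved in Section~\ref{sec:charges}, shows that only stopped pairs need edges of their own.

\begin{theorem}\label{thm:charges}
For suitable constants $\lambda$ and $\eta$ the following hold.
\begin{enumerate}[(i)]
\item The total charge is $O(M)$.
\item Let $(p,q)$ be a pair in $P$ of height $r$ and slope at most $1$. There are points $p=p_0,\dots,p_k=q$ of $P$ with increasing $t$ such that the pairs $(p_{i-1},p_i)$ have total energy at most $2r$, and the stopped ones have total height at least $r/2$. If $k>1$, each pair has height at most $2r/3$.
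\end{enumerate}
\end{theorem}

\subsection{Exit trees}
Let $A$ be an axis-parallel cube of side $s$ and $X\subset A$ a non-empty finite set. For $i=0,\dots,J$, a grid of side $B^{-i}s$ in the $x$-coordinates divides $A$ into \emph{columns} of depth $i$. Let $n_i$ be the number of them that meet $X$, and put $h_i=B^{-3i/2}s$. For a column $F$ that meets $X$, let $\tp(F)$ be the highest point of $X\cap F$, with ties broken lexicographically.

The column $A$ is \emph{alive}. A child $F'$ of an alive column $F$ of depth $i$ is alive if it meets $X$ and $t(\tp F)-t(\tp F')\le h_i$. Each alive column $F$ of depth $i$ gets a Steiner point $\tp(F)+h_iu$, which we join to the Steiner point of its parent. At depth $J$ we also join it to $\tp(F)$, which becomes a \emph{leaf}. The Steiner point of $A$ is the \emph{apex}. Finally we shortcut all vertices of degree two other than the apex. The result is the \emph{upward exit tree} of $X$ in $A$. Downward exit trees are defined symmetrically.

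\begin{lemma}\label{lem:exit}
The upward exit tree $T$, with apex $v$, has the following properties.
\begin{enumerate}[(i)]
\item Every $p\in X$ has a leaf $p^*$ with $|pp^*|+\dist_T(p^*,v)\le t(v)-t(p)+O(\theta^2s)$.
\item It has $O(1)$ edges per leaf and weight $O(\sum_in_ih_i)$. Given the tops of the depth-$J$ columns, it can be built in $O(N)$ time.
\item If a leaf $p$ and a point $b\in X$ share a column of depth $i$, then $t(b)-t(p)\le2h_i$. If $i=J$, then $t(b)\le t(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Before shortcutting, an edge from depth $i+1$ to depth $i$ has height between $h_i/2$ and $2h_i$, and its $x$-coordinates differ by $O(B^{-i}s)$. Its energy is therefore $O(B^{-i/2}s)$. Its length is $O(h_i+\theta B^{-i}s)=O(h_i)$, as $\theta\le B^{-i}$. Edges at leaves are vertical and have length $h_J$. There are $O(N)$ columns in total, so (ii) follows. Summing the condition for being alive over the depths $i,\dots,J-1$ gives (iii).

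For (i), let $F$ be the deepest alive column containing $p$, let $i$ be its depth, and take $p^*=\tp(F)$. All smaller columns containing $p^*$ have the same top, so $p^*$ is a leaf. Its path to $v$ has energy $O(s)$ before shortcutting. If $i<J$, then $t(p^*)-t(p)>h_i$, so $(p,p^*)$ has energy $O(s)$ too. If $i=J$, then $t(p^*)\ge t(p)$ and $\|x(p^*)-x(p)\|=O(\theta s)$, so $|pp^*|\le t(p^*)-t(p)+O(\theta^2s)$ directly. Now apply~\eqref{eq:energy}.
\end{proof}

\subsection{Steiner spanners}
\subparagraph*{Spanner construction.}
Let $\mu=4BD$, and let $\kappa$ be a constant power of $B$ with $\kappa\ge100\sqrt d\,\mu$. We may assume $\theta^2\le1/\kappa$. For $Q\in\cQ_j$, let $X(Q)$ be the set of sites of the cells $Q'\subseteq Q$ of $\cQ_j$ with $|Q'|\ge\theta^2|Q|$. If $Q$ is branching, then by Lemma~\ref{lem:sites}(i) every subcell of side $\theta^2|Q|$ that meets $P$ also meets $X(Q)$.

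A branching cell $Q$ is \emph{active} if some cell of $R$ with side in $[|Q|/\mu,\mu|Q|]$ is within stretched distance $100|Q|$ of it. For each active $Q$, consider all pairs $A,A'$ of subcells of side $|Q|/\kappa$ that meet $P$ and where the bottom of $A'$ is at least $|A|$ above the top of $A$. For each pair we add to $G_u$ the upward exit tree of $X(Q)\cap A$, the downward exit tree of $X(Q)\cap A'$, and an edge between their apexes.

\begin{claim}\label{cl:size}
Each point of $P$ has degree $O(1)$ in $G_u$, and $G_u$ has $O(n)$ edges.
\end{claim}
\begin{proof}
Fix a site $p$ of a cell $Q'\in\cQ_j$. Consider the cells $Q^*\supseteq Q'$ of $\cQ_j$ with $\theta^2|Q^*|\le|Q'|$ for which $p$ is a leaf of an upward tree. By symmetry and Lemma~\ref{lem:exit}(ii), it suffices to show that there are $O(1)$ of them.

Let $Q$ be the smallest, with corresponding pair $A,A'$. By Lemma~\ref{lem:sites}(i), $A'$ contains a site $b$ of a cell inside $Q$ of side more than $|Q|/\kappa$. We have $t(b)-t(p)\ge|Q|/\kappa$. Every $Q^*$ satisfies $|Q|\le|Q^*|\le\theta^{-2}|Q|$, so with $O(1)$ exceptions $\kappa|Q|\le|Q^*|\le\theta^{-2}|Q|/\kappa$. Then $b\in X(Q^*)$, and $Q$ lies in the subcell $A^*$ of $Q^*$ in which the tree with leaf $p$ is built. Write $|Q|=B^{-i}|A^*|$. Lemma~\ref{lem:exit}(iii) rules out $i\ge J$, and for $i<J$ it gives $B^{-i}/\kappa\le2B^{-3i/2}$. Hence $i=O(1)$.
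\end{proof}

\begin{claim}\label{cl:weight}
The weight of $G_u$ is $O(M)$.
\end{claim}
\begin{proof}
Let $g(Q)$ be the sum of $|Q'|^{3/2}$ over the descendants $Q'$ of $Q$ that meet $P$, including $Q$. It is finite because $P$ is. By Lemma~\ref{lem:exit}(ii), the edges built for $Q$ weigh $O(g(Q)|Q|^{-1/2})$.

Call $Q'$ \emph{thin} if $\wid(P\cap Q')\le|Q'|/B$. At most $cB$ children of a thin cell meet $P$, where $c$ depends on $d$ but not on $B$. We choose $B\ge4c^2$, so that these children contribute at most $|Q'|^{3/2}/2$. Grouping the terms of $g(Q)$ by their parents gives
\[g(Q)\le|Q|^{3/2}+\tfrac12g(Q)+B^d\sum_{Q'\subseteq Q\text{ not thin}}|Q'|^{3/2}.\]
Since $\sum_{Q\supseteq Q'}|Q|^{-1/2}=O(|Q'|^{-1/2})$, the total weight is
\[O\Bigl(\sum_{Q\text{ active}}|Q|+\sum_{Q'\text{ not thin}}|Q'|\Bigr).\]
A cell of $R$ activates $O(1)$ cells, all of comparable size, so the first sum is $O(M)$ by Theorems~\ref{thm:stop}(ii) and~\ref{thm:charges}(i). The second is $O(M)$ by~\eqref{eq:jones}.
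\end{proof}

\begin{claim}\label{cl:stretch}
The graph $G$ is a Steiner $(1+O(\theta^2))$-spanner for $P$.
\end{claim}
\begin{proof}
First let $(a,b)$ be a stopped pair in $P$ of height $h$. By~\eqref{eq:shift}, its smallest common cell $Q$ in some $\cQ_j$ has $h\le|Q|\le\mu h$, so $Q$ is active. The subcells $A\ni a$ and $A'\ni b$ of side $|Q|/\kappa$ have stretched diameter at most $h/100$. So their exit trees are built, and the edge between the apexes has energy $O(h)$. Move $a$ and $b$ by $O(\theta^2h)$ to points of $X(Q)$ and apply Lemma~\ref{lem:exit}(i). This gives $a^*,b^*\in P$ with
\begin{equation}\label{eq:served}
|aa^*|+\dist_G(a^*,b^*)+|b^*b|\le|ab|+C\theta^2h\qquad\text{and}\qquad|aa^*|+|b^*b|\le h/2,
\end{equation}
for a constant $C$. Let $K=2C+8$ and assume $K\theta^2\le1$.

We prove $\dist_G(p,q)\le(1+K\theta^2)|pq|$ by induction on $|pq|$. Choose $u$ for which $(p,q)$ has slope at most $1$, and take the sequence from Theorem~\ref{thm:charges}(ii). For a stopped pair $(a,b)$ in it, \eqref{eq:served} and the induction hypothesis for $aa^*$ and $b^*b$ give
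\[\dist_G(a,b)\le|ab|+(C+K/2)\theta^2h\le(1+K\theta^2)|ab|-4\theta^2h.\]
Other pairs occur only when $k>1$. Their length is then at most $2r/3+\theta^2r<|pq|$, so the induction hypothesis applies to them. By~\eqref{eq:energy} all the pairs have total length at most $(1+\theta^2)r$. Therefore
\[\dist_G(p,q)\le(1+K\theta^2)(1+\theta^2)r-2\theta^2r\le(1+K\theta^2)|pq|.\qedhere\]
\end{proof}

\subparagraph*{Updates and proof of Theorem~\ref{thm:main} in $\Reals^d$.}
Summing over $U$ gives $O(Nn)$ edges, degree $O(N)$ at input points, and weight $O(N/\theta)\mst(P)=O(\eps^{-d/2})\mst(P)$.

For each $u$ we store the orders of $P$ and the compressed quadtrees of the branching cells. An update changes $O(1)$ sites, charges, stopping cells and active cells, and we find these in $O(\log n)$ time. For each cell with $X(Q)\ne\emptyset$ we keep a table. It is a search tree of the non-empty depth-$J$ columns of the subcells of side $|Q|/\kappa$, each with a search tree of its sites ordered by $t$. A table has size $\theta^{-O(1)}$, so an operation on it takes $O(J)$ time. Only the lowest $2J+1$ cells on a compressed edge can need a table, and we store these in a list with the edge. The lists can be split, joined and followed upwards for $2J$ levels in $O(J)$ time.

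A changed site affects $X(Q)$ for $O(J)$ cells. We update their tables, and rebuild the edges of these cells and of the cells whose activity changed, in $O(N)$ time each. Over all $u$ this takes $O(N\log n+N^2J)$ time and changes $O(N^2J)$ edges.\qed

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
For each active $Q$, use the complete graph on $X(Q)$ in place of the exit trees. Then~\eqref{eq:served} still holds. We have $\#X(Q)=O(\theta^{-2d})$, each point lies in $O(J)$ such sets for each $u$, and the sides of the active cells sum to $O(M)$. The bounds follow as above.
\end{proof}

\section{Light Steiner spanners in hyperbolic space}\label{sec:hyp}
\subsection{Lower bound on edge changes}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We start in $\Reals^d$, and call the first two coordinates $x$ and $y$. Let $k$ be an integer with $k/L$ sufficiently large. Let $P$ consist of equally spaced points on the segment $[0,1]$ of the $x$-axis, with spacing at most $\eps2^{-k}$. For $h\in\{2^{-1},\dots,2^{-k}\}$ and integers $0\le i<1/h$, the regions
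\[Z=\{ih\le x<(i+1)h,\ \ \eps h/2<y\le\eps h\}\]
are disjoint, and their values of $h$ sum to $k$. So $G$ has length at most $Lh/k$ in one of them. For this region take $q=(ih,h,0,\dots,0)$, and let $G'$ be a Steiner $(1+\eps)$-spanner for $P\cup\{q\}$.

Let $p\in P$ have $ih\le x(p)\le(i+1)h$, and let $e$ be the unit vector from $p$ to $q$. A point $v$ on a shortest path from $p$ to $q$ in $G'$ satisfies $|pv|-\langle v-p,e\rangle\le\eps|pq|\le\sqrt2\,\eps h$. If $0\le y(v)\le\eps h$, then also $\langle v-p,e\rangle\le|pv|/\sqrt2+\eps h$, and hence $|pv|\le9\eps h$. Taking points $p$ about $20\eps h$ apart, we see that $G'$ meets every hyperplane $y=y_0$ with $\eps h/2<y_0\le\eps h$ in $\Omega(1/\eps)$ points of $Z$. By averaging, there is such a hyperplane through no vertex that $G$ crosses at most $2L/(k\eps)$ times in $Z$. Each edge crosses it at most once, so $\Omega(1/\eps)$ edges of $G'$ are new.

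For $\Hyp^d$, take the example for $3\eps$ and $2L$. Scale its $10$-neighbourhood into a ball around the origin of the Klein model in which the two metrics agree up to a factor $1+\eps$. The paths considered above stay in this ball, so the same argument applies.
\end{proof}

\subsection{Short distances}
For a level-$k$ cell $Q$ of the $(d-1)$-dimensional quadtree $\cQ_j$, call $Q\times[B^k,B^{k+1})$ a \emph{tile} of level $k$ in the half-space model. As in the binary tiling underlying~\cite{KW23}, the tiles partition $\Hyp^d$, are congruent, and have diameter $O(1)$. They inherit from $\cQ_j$ the structure of a tree $\cT_j$ of bounded degree. The \emph{midpoint} of a tile is its Euclidean midpoint.

The \emph{excess} of a path is its length minus the distance between its endpoints.

\begin{lemma}\label{lem:klein}
In a ball of constant hyperbolic radius around the origin of the Klein model, the hyperbolic and Euclidean lengths of a polygonal path are within a constant factor. The same holds for its excess.
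\end{lemma}
\begin{proof}
By Crofton's formula~\cite{San76}, length in either geometry is a constant times the integral, over all hyperplanes $\{v:\langle v,\omega\rangle=\tau\}$, of the number of crossings. The Euclidean measure is $d\tau\,d\omega$ and the hyperbolic one is $(1-\tau^2)^{-(d+1)/2}d\tau\,d\omega$. These are comparable on hyperplanes that meet the ball. The excess is the integral of the crossings of the path minus those of the segment between its endpoints, which is non-negative almost everywhere.
\end{proof}

\begin{lemma}\label{lem:local}
Let $X$ be finite, and take a family of balls such that each point lies in $O(1)$ of the concentric balls of twice the radius. Then $\sum_Z\mst(X\cap Z)=O(\mst X)$, where $Z$ ranges over the family.
\end{lemma}
\begin{proof}
Let $Z$ have radius $r$, and restrict a minimum spanning tree of $X$ to the doubled ball. Either this is the whole tree, or each component meeting $Z$ has length at least $r$ and can be joined to the centre at cost $r$. So a tree at most twice as long as the restriction contains $X\cap Z$, and $\mst(X\cap Z)$ is at most twice that.
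\end{proof}

Let $r_0$ be a large constant. Around the midpoint of each tile of $\cT_1$ take a ball $Z$ of constant radius that contains the $r_0$-neighbourhood of the tile. We maintain the Euclidean spanner for $P\cap Z$ in the Klein model centred at that midpoint. Steiner points outside $Z$ are replaced by their Euclidean projections to $Z$, which lengthens no edge. Each point lies in $O(1)$ balls. By Lemmas~\ref{lem:klein} and~\ref{lem:local}, the union of these graphs satisfies (i)--(iii) of Theorem~\ref{thm:main} and has stretch $1+O(\theta^2)$ for all distances up to $r_0$.

\subsection{Long distances}
Cut every tile of $\cT_1$ by a regular grid into $O(\theta^{-d})$ boxes of diameter at most $\theta/10$. The Euclidean midpoint $y$ of a box that meets $P$ is a \emph{centre}, and $P_y$ is the part of $P$ in its box. Let $Y$ be the set of centres. We include the edges of this subsection only while two centres are at least $\theta$ apart. Otherwise $\#Y=O(1)$ and all distances are short. So we may assume $\mst(P)=\Omega(\theta)$, and packing gives
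\begin{equation}\label{eq:Y}
\#Y=O(\mst(P)/\theta)\qquad\text{and}\qquad\mst(Y)=O(\mst P).
\end{equation}
Let $k^*$ be the least integer with $B^{k^*}>D\max_{y,y'\in Y}\Delta(y,y')$. Let $\cU_j$ be the set of tiles of $\cT_j$ of level at most $k^*$ that contain a centre or are ancestors of such a tile. At most $2^{d-1}$ of them have level $k^*$, and these are within distance $O(1)$ of each other.

\begin{lemma}\label{lem:path}
There is a constant $c_0$ such that any two centres $y,y'$ have a $j$ with the following property. The path $\tau_0,\dots,\tau_\ell$ in $\cT_j$ from the tile of $y$ to that of $y'$ lies in $\cU_j$, and $\bigl||yy'|-\ell\ln B\bigr|\le c_0$. Moreover, all of $\tau_i$ is within distance $c_0$ of $\gamma(i\ln B)$, where $\gamma$ is the unit-speed line from $\gamma(0)=y$ through $y'$.
\end{lemma}
\begin{proof}
By~\eqref{eq:shift}, for some $j$ the highest tile of the path has a level $k\le k^*$ with $B^k=\Theta(\Delta(y,y'))$. Then~\eqref{eq:dist} gives $|yy'|=\ell\ln B\pm O(1)$. Walk vertically up from $y$, across the highest tile, and vertically down to $y'$. This shows that each $v\in\tau_i$ has $|yv|\le i\ln B+O(1)$ and $|vy'|\le(\ell-i)\ln B+O(1)$. By the triangle inequality both bounds are tight up to $O(1)$, and thin triangles finish the proof.
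\end{proof}

The next lemma says that geodesics towards a common point merge quickly.

\begin{lemma}\label{lem:shadow}
Let $o\in\Hyp^d$, let $S$ be finite, and let $0<\rho\le1$. The points on the segments $os$, $s\in S$, whose distance from $o$ is an integer $i\ge2$ can be covered by $O(\mst(S\cup\{o\})/\rho)$ balls of radius $\rho$.
\end{lemma}
\begin{proof}
Take a closed curve through $S\cup\{o\}$ of length $2\mst(S\cup\{o\})$, and let $r$ denote the distance to $o$. For a fixed $i$, consider its maximal arcs in $\{r\ge i-1\}$ that reach $r=i$. Their radial projections to the sphere $r=i$ contain the points to be covered. Projection multiplies length by at most $\sinh i/\sinh r=O(e^{i-r})$, and each arc has length at least $1$ in $\{i-1\le r\le i\}$. So $O(\rho^{-1}\int_{r\ge i-1}e^{i-r})$ balls suffice, where we integrate along the curve. Now sum over $i$, using $\sum_{i\le r+1}e^{i-r}=O(1)$.
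\end{proof}

Let $o$ lie in a level-$k^*$ tile of $\cU_j$. By convexity, each tile of $\cU_j$ is within distance $O(1)$ of a segment $oy$ with $y\in Y$. Let $z^*$ be the largest $z$-coordinate of a centre. That centre has distance at most $\ln(B^{k^*}/z^*)+O(1)$ from $o$, which is $O(1+\mst Y)$ by~\eqref{eq:dist}. So Lemma~\ref{lem:shadow} with $\rho=1$ gives
\begin{equation}\label{eq:U}
\#\cU_j=O(1+\mst P).
\end{equation}

\subparagraph*{Spanner construction.} We carry out the following steps for every $j$.

\emph{Pieces.} Sort $Y$ by the preorder of the tiles in $\cT_j$, breaking ties lexicographically. Divide this list into blocks of $N$ to $3N$ centres; a sole block may be smaller. The first centre of each block other than the first is a \emph{leader}. \emph{Mark} the tiles of the leaders and all their lowest common ancestors, which gives $O(\#Y/N)$ marked tiles. A \emph{piece} is a marked tile, or a component of $\cT_j$ after the marked tiles are removed. Such a component is a subtree (or all of $\cT_j$) minus at most one subtree. Its centres form at most two runs without leaders, so there are $O(N)$ of them. Contracting the pieces gives a tree of bounded degree. Two pieces are \emph{close} if their distance in this tree is at most a large constant $c_1$.

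\emph{Portals and ports.} Each marked tile of level at most $k^*$ gets $O(N)$ \emph{portals}, forming a $\theta$-net of the sphere of radius $2c_0+10$ around its midpoint. The \emph{hubs} of a marked piece are its portals, and the hubs of any other piece are its centres. So each piece has $O(N)$ hubs, and there are $O(\#Y)$ hubs in total.

Each portal and each centre gets $O(N)$ \emph{ports}, forming a $\theta$-net of the unit sphere around it. All these nets are radial projections of grids on the surface of a cube. A portal is joined to its ports by edges. For a centre $y$ and a port $g$ of it, work in the Klein model centred at $y$, with $u$ the direction of $g$. In stretched coordinates, $P_y$ lies in the cube of side $1/4$ around $y$. We add the upward exit tree of $P_y$ in this cube, and an edge from its apex to $g$, which has energy $O(1)$. Lemmas~\ref{lem:exit}(i) and~\ref{lem:klein}, together with the spanner for short distances, give
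\begin{equation}\label{eq:port}
\dist_G(p,g)\le|pg|+O(\theta^2)\qquad\text{for all }p\in P_y,
\end{equation}
where $G$ now denotes the whole hyperbolic construction.

\emph{Links.} For a hub $o$, identify the directions at $o$ with the surface of a unit cube. The \emph{$i$-cones} are the dyadic subcubes of its facets with side in $(\theta e^{-i}/2,\theta e^{-i}]$. Let $S_o$ be the set of hubs at distance at least $5$ from $o$ whose pieces are close to that of $o$. For $s\in S_o$, the \emph{link} from $o$ to $s$ is the path
\[g,\ v_2,\ v_3,\ \dots,\ v_{\lfloor|os|\rfloor-2},\ g'.\]
Here $g$ and $g'$ are ports of $o$ and $s$ within distance $\theta$ of the segment $os$, and $v_i$ is the point at distance $i$ from $o$ on the axis of the $i$-cone containing $s$. Note that $v_i$ is within distance $O(\theta)$ of $os$. Since cones are nested, the vertices $v_i$ of all links from $o$ form a forest. We add the union of these links, with the vertices $v_i$ of degree two shortcut, and call it the \emph{fan} of $o$. It has $O(\#S_o)=O(N)$ edges.

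Finally, we link each centre in a marked tile to each portal of that tile by the single edge $gg'$, with the ports chosen in the same way.

\begin{claim}
The construction has $O(Nn)$ edges and weight $O(N/\theta)\mst(P)$, and each point of $P$ has degree $O(N)$.
\end{claim}
\begin{proof}
Each point of $P$ is a leaf of $O(N)$ exit trees, so these trees have $O(Nn)$ edges. There are $O(N\#Y)$ other edges.

An exit tree of $P_y$ has $n_i=O(1+B^i\mst(P_y)/\theta)$, so it weighs $O(1+\mst(P_y)/\theta)$. By Lemma~\ref{lem:local} and~\eqref{eq:Y}, the total is $O(N/\theta)\mst(P)$. The remaining edges outside the fans have length $O(1)$, so~\eqref{eq:Y} covers them too.

Before shortcutting, the edges of a fan also have length $O(1)$. Lemma~\ref{lem:shadow} with $\rho=\theta$ bounds the number of vertices $v_i$, so the fan of $o$ weighs $O(N+\mst(S_o\cup\{o\})/\theta)$. For a piece $\pi$, let $H_\pi$ be the set of hubs of the pieces close to $\pi$. These pieces form a connected part of $\cT_j$. We can therefore connect $H_\pi$ through their tiles in $\cU_j$, bridging any part above level $k^*$ at cost $O(1)$. A tile $\tau$ costs $O(1+\mst(Y\cap\tau))$, plus $O(\theta N)$ if it has portals, and it is used for $O(1)$ pieces $\pi$. By Lemma~\ref{lem:local}, \eqref{eq:Y} and~\eqref{eq:U},
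\[\sum_\pi\mst(H_\pi)=O(\#\cU_j+\mst(Y)+\theta\,\#Y)=O(1+\mst P).\]
Each piece has $O(N)$ hubs $o$, and for each of them $\mst(S_o\cup\{o\})\le2\mst(H_\pi)$. So the fans weigh $O(N/\theta)(1+\mst P)$. If any fan is non-empty, then either two centres are at least $5$ apart or $\#Y\ge N\ge1/\theta$. In both cases $\mst(P)=\Omega(1)$.
\end{proof}

\begin{claim}
If $p,q\in P$ and $|pq|>r_0$, then $\dist_G(p,q)\le(1+O(\theta^2))|pq|$.
\end{claim}
\begin{proof}
Let $p\in P_y$ and $q\in P_{y'}$, and apply Lemma~\ref{lem:path}. If $\tau_i$ is marked, then $\gamma$ crosses the sphere carrying its portals on both sides of $i\ln B$, at parameters that differ from $i\ln B$ by between $c_0+10$ and $3c_0+10$. Let $t_i$ be the later parameter if $i\le\ell/2$, and the earlier one otherwise. As $r_0$ is large, $10\le t_i\le|yy'|-10$. If $\tau_0$ is unmarked put $t_0=0$, and if $\tau_\ell$ is unmarked put $t_\ell=|yy'|$. Whenever $t_i$ is defined, the piece of $\tau_i$ has a hub within distance $\theta$ of $\gamma(t_i)$.

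Among the values $t_i$ in $[t_0,t_\ell]$, choose a maximal subset with pairwise differences at least $10$ that includes $t_0$ and $t_\ell$. Let $t_i,t_{i'}$ be consecutive chosen values. By maximality, any marked tile between $\tau_i$ and $\tau_{i'}$ has its index within $O(1)$ of $i$ or $i'$. For $c_1$ large enough the two pieces are therefore close, and the two hubs are linked. If $\tau_0$ is marked then $y$ is linked to the first hub, and likewise for $y'$.

Concatenate these links through their portals, and add the segments from $p$ to the first port and from the last port to $q$. By convexity, all vertices of this path are within distance $O(\theta)$ of $\gamma$, and their projections to $\gamma$ advance by at least $1/2$ in each step. Suppose consecutive vertices $v,v'$ have distances $a,a'$ to $\gamma$ and their projections are $h$ apart. Then
\[\cosh|vv'|\le\cosh a\cosh a'\cosh h+\sinh a\sinh a'\le(1+O(\theta^2))\cosh h,\]
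so $|vv'|\le(1+O(\theta^2))h$. The values $h$ sum to at most $|pq|$. By~\eqref{eq:port}, the first and last segments can be replaced by paths in $G$ at an extra cost of $O(\theta^2)$.
\end{proof}

\subparagraph*{Updates and proof of Theorem~\ref{thm:main} in $\Hyp^d$.}
An update changes one set $P_y$. For each port of $y$ we keep its depth-$J$ columns with their points sorted by $t$. Updating these and rebuilding the exit trees takes $O(N\log n+N^2)$ time.

Suppose a centre appears or disappears. We restore the block sizes by $O(1)$ splits and merges. This changes $O(1)$ leaders and hence $O(1)$ marked tiles, which we keep in a compressed quadtree. A tile that gains or loses its mark has $O(N)$ centres, because it has no leader in one of the two states. We maintain $k^*$ by keeping $Y$ sorted along each coordinate. Only $O(1)$ marked tiles lie above the smaller of its old and new values, since all centres but one have $O(1)$ ancestors in total at that level. So only $O(1)$ tiles gain or lose portals, and $O(N^2)$ edges change at portals and in links of marked tiles.

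Only $O(1)$ pieces change, and we rebuild the fans of all pieces close to them. The hubs of a piece are found in $O(\log n+N)$ time. A fan is built in $O(N\log N)$ time from the compressed quadtree of the cones at which its links start and end. Switching the construction on or off happens only when $\#Y=O(1)$, and costs no more than this. In total an update takes $O(N\log n+N^2J)$ time and changes $O(N^2J)$ edges.\qed

\section{Proof of Theorem~\ref{thm:charges}}\label{sec:charges}
All distances in this section are stretched. The \emph{horizontal distance} from a point to a line is measured at equal values of $t$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $(a,b)$ have height $h$ and slope at most $5$, and let $\|av\|\le40h$. If $\wid\{a,b,v\}\le\omega$, then $v$ has horizontal distance $O(\omega)$ from the line $ab$, with an absolute constant.
\end{itemize}
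Indeed, the triangle $abv$ has area $O(\omega h)$ and its side $ab$ has length at least $h$.

\begin{proof}[Proof of (i)]
Since $S(Q)\subseteq\Gamma\cap\lambda Q$, the cells without a gap are handled by~\eqref{eq:jones}. So are the cells with $\wid(\Gamma\cap\lambda Q)\ge c|Q|$, for any constant $c>0$. Let $Q$ be any remaining cell, with a gap given by $(a,b)$ of height $h=\Theta(|Q|)$. We must show that these heights sum to $O(M)$.

Consider the cylinder $Z=\{|t-t(a)|\le2h,\ \|x-x(a)\|\le20h\}$, which lies in $\lambda Q$ for large $\lambda$. For small $c$, $(*)$ shows that $\|x-x(a)\|\le11h$ on $\Gamma\cap Z$. Moreover, no $v\in P\cap Z$ has $0.45h\le t(v)-t(a)\le0.55h$. Otherwise Lemma~\ref{lem:sites}(ii), applied to $v$ and $a$, would give a point of $S(Q)$ within distance $h/20$ of $v$ for large $\lambda$, contradicting the gap. There are two cases.

\emph{Case 1: $\Gamma\cap Z$ contains a point $v$ with $t(v)=t(a)+h/2$.} No point of $P$ is within distance $h/20$ of $v$, so $v$ lies on an edge $e$ of $\Gamma$ of length at least $h/10$. Since $\Gamma$ is a minimum spanning tree, the open ball with diameter $e$ does not contain $a$. Hence an endpoint of $e$ is within distance $\|va\|=O(h)$ of $v$. We assign $Q$ to $e$. An edge $e$ receives $O(1)$ cells per level, all of side $O(\|e\|)$, so these cells contribute $O(M)$.

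\emph{Case 2: there is no such point.} Let $Z^-$ be the part of $Z$ with $t<t(a)+h/2$. The tree $\Gamma$ can leave $Z^-$ only through the bottom, and its path from $a$ to $b$ does leave. For $t(a)-2h<\tau<t(a)-h$, let $\Gamma_\tau$ be the component of $\Gamma\cap\{t\ge\tau\}$ containing $a$. It lies in $Z^-$, contains a point $v$ with $t(v)=\tau$, and rises between $h$ and $5h/2$ above $\tau$. The point $v$ determines $\Gamma_\tau$ and hence $h$ up to a constant factor, and $Q$ is within distance $O(h)$ of $v$. So each $v$ arises for $O(1)$ cells, and these cells contribute
\[O\Bigl(\int\#(\Gamma\cap\{t=\tau\})\,d\tau\Bigr)=O(M).\qedhere\]
\end{proof}

\begin{proof}[Proof of (ii)]
We fix a small absolute constant $\delta\le1/100$, then $\lambda$, and finally $\eta$.

\emph{The recursion.} Starting from $I_0=(p,q)$, we split pairs recursively. A pair is \emph{final} if it is stopped or has slope more than $4$. All pairs that occur will have slope at most $105$. For a pair $I=(a,b)$ of height $h=h_I$, let $Q_I\in\cQ_1$ be the cell containing $a$ with side in $[h,Bh)$. Lemma~\ref{lem:sites}(ii) gives sites $a',b'$ within distance $\delta h$ of $a,b$, belonging to cells of side between $\delta h/\sqrt d$ and $O(h)$. We call them the \emph{proxies} of $I$. For large $\lambda$ they lie in $S(Q_I)$.

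Suppose $I$ is not final. Then $Q_I\notin R$, so $w(Q_I)\le|Q_I|$ and $Q_I$ has no gap. The pair $(a',b')$ has height between $(1-2\delta)h$ and $(1+2\delta)h$, slope at most $5$, and $a'\in3Q_I$. Hence there is $m\in S(Q_I)$ with
\[\|am\|\le31h\qquad\text{and}\qquad h/3\le t(m)-t(a)\le2h/3.\]
We split $I$ into its \emph{children} $(a,m)$ and $(m,b)$. They have slope at most $105$, and for large $\lambda$ their proxies also lie in $S(Q_I)$. The recursion ends because $P$ is finite, and the final pairs form our sequence. If $I_0$ is final then it is stopped and we are done, so assume that it is split.

\emph{The split pairs have little charge.} Let $I=(a,b)$ be split, and let $Q\supseteq Q_I$ be a cell with $|Q|\le|Q_{I_0}|$. Heights drop by a factor of at most $3<B$ per step, so $|Q|=|Q_{I'}|$ for some ancestor $I'$ of $I$, possibly $I$ itself. The distance from the lower endpoint of $I'$ to $a$ is at most $31h_{I'}\sum_{i\ge0}(2/3)^i=93h_{I'}$. As $I'$ has slope at most $4$ and is not stopped, $Q\notin R$.

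So $w(Q_I)$ counts towards the load of one of $O(1)$ cells of side $|Q_{I_0}|$ near $p$ that are not in $R$. These loads are $O(r)$ by Theorem~\ref{thm:stop}(i). Each cell equals $Q_I$ for $O(1)$ pairs $I$, since the $t$-intervals of pairs of comparable height have bounded overlap. With $\omega_I=\wid(S(Q_I))$ we get
\begin{equation}\label{eq:omega}
\sum_{I\text{ split}}\omega_I^2/h_I=O(\eta r).
\end{equation}

\emph{From proxies to endpoints.} View the line through the endpoints of $I$ and the line through its proxies as affine maps $t\mapsto x$. Let $e_I$ be their largest distance on the $t$-interval of $I$. Below, $C$ denotes varying absolute constants. Always $e_I\le C\delta h_I$.

Let $I$ have children $I_1,I_2$. By $(*)$, the point $m$ and the proxies of the children are within horizontal distance $C\omega_I$ of the proxy line of $I$. So the proxy lines of $I$ and $I_i$ differ by at most $C\omega_I$ on the interval of $I_i$. The maximum defining $e_I$ is attained at an endpoint of $I$, which is also an endpoint of a child. Thus $e_I\le C\omega_I+\max_ie_{I_i}$. Using $(\alpha+\beta)^2\le5\alpha^2+\frac54\beta^2$ and $h_{I_i}\le\frac23h_I$, we obtain
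\[\frac{e_I^2}{h_I}\le C\frac{\omega_I^2}{h_I}+\frac56\Bigl(\frac{e_{I_1}^2}{h_{I_1}}+\frac{e_{I_2}^2}{h_{I_2}}\Bigr).\]
Sum over the split pairs and move their terms to the left. The final pairs have total height $r$, so~\eqref{eq:omega} gives
\begin{equation}\label{eq:e}
\sum_{I\text{ split}}e_I^2/h_I\le C\delta^2r+O(\eta r).
\end{equation}

\emph{The energy.} Let $\xi$ be the horizontal distance from $m$ to the line $ab$, so $\xi\le C\omega_I+e_I$. Splitting $I$ raises the total energy by exactly $\xi^2h_I/(h_{I_1}h_{I_2})\le\frac92\xi^2/h_I$. The energy of $I_0$ is at most $r$. By~\eqref{eq:omega} and~\eqref{eq:e}, the final pairs have total energy at most $r+C\delta^2r+O(\eta r)$, which is at most $2r$ for small $\delta$ and $\eta$. The pairs of slope more than $4$ therefore have total height at most $r/8$, and all other final pairs are stopped.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
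In hyperbolic and Euclidean space of fixed dimension, the optimal size and the optimal weight of a Steiner spanner can be attained together, and kept with worst-case update time $O_\eps(\log n)$. What remains is the dependence of the number of edge changes on $\eps$ for $d\ge3$. Our upper bound is $O(\eps^{1-d}\log\frac1\eps)$, while Theorem~\ref{thm:lower} and the size lower bound give $\Omega(\eps^{-1}+\eps^{(1-d)/2})$. Can the latter be reached up to logarithmic factors? We also made no attempt to optimise the constants in $d$. Finally, the bipartite spanner of~\cite{KW23} yields a $(2+\eps)$-spanner without Steiner points, and ours does not. Can a light $(2+\eps)$-spanner in $\Hyp^d$ be maintained in logarithmic time?

\end{document}
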